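\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\cross}{cr}
\newcommand{\Sp}{\mathrm{Sp}}
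\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Catperf}{\mathrm{Cat}_{\mathrm{perf}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\KE}{K_{\mathsf{E}}}
\newcommand{\Lnf}{L_n^f}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\too}{\longrightarrow}

\title{Cyclic induction and the range of higher descent\\for chromatically localized algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

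\begin{document}
\maketitle

\begin{abstract}
We remove the $p$-group hypothesis from the higher descent theorem of Ben-Moshe--Carmeli--Schlank--Yanovski at all heights $n\ge1$. For any $\pi$-finite group acting on an $\Lnf$-local stable $\infty$-category, the $T(n+1)$-localized $K$-theory of the orbits and of the fixed points is assembled from cyclic groups of order prime to $p$. This follows from a formula for the orbits which holds for every group in spaces. We then ask when descent holds with no correction. A truncated group satisfies descent for orbits if and only if its $\pi_0$ and $\pi_1$ are $p$-torsion. For $K(n+1)$-localized $K$-theory and a group whose classifying space is an $H$-space, exactly one more condition is needed: a highly connected cover of the group must be $K(n+1)$-acyclic. We also classify the truncated torsion groups that satisfy descent for fixed points.
\end{abstract}

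\tableofcontents

\section{Introduction}

\subsection{Background}

Algebraic $K$-theory commutes neither with homotopy orbits nor with homotopy fixed points. The induction theorems of Artin and Swan and the Farrell--Jones conjecture describe the discrepancy in terms of small subgroups. At the top chromatic height allowed by redshift, some of these subgroups stop contributing. Clausen--Mathew--Naumann--Noel \cite{CMNN} proved this for finite $p$-groups, and Ben-Moshe--Carmeli--Schlank--Yanovski extended their result to higher groups.

\begin{thm}[{\cite[Theorem A]{BCSY}}]\label{source}
If a $\pi$-finite $p$-group $G$ acts on an idempotent complete stable $\infty$-category $\cC$ with $\Lnf$-local mapping spectra, then
\[
L_{T(n+1)}K(\cC)_{hG}\iso L_{T(n+1)}K(\cC_{hG}),\qquad
L_{T(n+1)}K(\cC^{hG})\iso L_{T(n+1)}K(\cC)^{hG}.
\]
\end{thm}

Some hypothesis on $G$ is needed. The statement is false for non-trivial finite groups of order prime to $p$. Its failure for $G=\ZZ$ is central to the disproof of the telescope conjecture by Burklund--Hahn--Levy--Schlank \cite{BHLS}. Later work has gone in other directions. Ben-Moshe \cite{Ben} proves the case of constant colimits without assuming higher semiadditivity. Jin \cite{Jin} treats dualizable categories, and reports forthcoming work of Burklund--Clausen on descent along Galois extensions with an arbitrary finite Galois group.

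We address two questions about arbitrary actions. What replaces Theorem \ref{source} for other groups? For which groups does it hold as stated?

Throughout the paper $p$ is a prime, $n\ge 1$, and $\E$ is either $T(n+1)$ or $K(n+1)$. We write $\KE:=L_\E K$. A space is \emph{torsion} (resp.\ \emph{$p$-torsion}) if every element of every $\pi_i$, $i\ge1$, has finite (resp.\ $p$-power) order. A group $G$ in spaces is torsion if $BG$ is.

\subsection{Higher Induction}

Let $\cO$ be the full subcategory of spaces on the $BC$, where $C$ is a finite cyclic group of order prime to $p$. An object of $\cO_{/BG}$ is a map $BC\to BG$, along which we can restrict actions.

\begin{theorem}[Higher Induction, Theorems \ref{ind-orbits} and \ref{ind-fixed}]\label{A}
Let $G$ be a truncated torsion group acting on an $\Lnf$-local $\infty$-category $\cC$. Then
\[
\colim_{BC\in\cO_{/BG}}\KE(\cC_{hC})\iso\KE(\cC_{hG}).
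\]
If $G$ is $\pi$-finite, then also
\[
\KE(\cC^{hG})\iso\lim_{BC\in\cO_{/BG}}\KE(\cC^{hC}).
\]
\end{theorem}

When $BG$ is $p$-torsion we have $\cO_{/BG}\simeq BG\times\cO$, and $\cO$ has a terminal object. The two formulas then become those of Theorem \ref{source}. We deduce Theorem \ref{A} from a result with no hypothesis on the group or on the height of $\cC$. Let $\cJ$ be the full subcategory of spaces on the circle.

\begin{theorem}[Assembly from Circles, Theorem \ref{circles}]\label{B}
For every group $G$ in spaces and every idempotent complete stable $\infty$-category $\cC$ with a $G$-action,
\[
\colim_{B\ZZ\in\cJ_{/BG}}\KE(\cC_{h\ZZ})\iso\KE(\cC_{hG}).
\]
\end{theorem}

The closest earlier result is due to Land--Mathew--Meier--Tamme \cite[Corollary F]{LMMT}. Building on \cite{LRRV,CMM}, they prove assembly from cyclic subgroups for the group rings of a discrete group. Our proof of Theorem \ref{B} follows their strategy.

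\subsection{The Range of Higher Descent}

A pointed space $Z$ is \emph{virtually $\E$-acyclic} if its cover $\tau_{\ge k}Z$ is $\E$-acyclic for large $k$. Truncated spaces are examples, as are simplicial abelian groups and the spaces $\Omega\Sigma V$ for $V$ a finite complex of type at least $n+2$.

\begin{theorem}[Descent for Orbits, \S\ref{sec-orbits}]\label{C}
For a group $G$ in spaces, consider the following conditions.
\begin{enumerate}
\item[(a)] The map $\KE(\cC)_{hG}\to\KE(\cC_{hG})$ is an isomorphism for every $\Lnf$-local $\infty$-category $\cC$ with a $G$-action.
\item[(b)] The groups $\pi_0G$ and $\pi_1G$ are $p$-torsion.
\item[(c)] The space $G$ is virtually $\E$-acyclic.
\end{enumerate}
Conditions (b) and (c) together imply (a), and (a) implies (b). If $BG$ is an $H$-space, then (a) also implies that $G$ is virtually $K(n+1)$-acyclic.
\end{theorem}

Thus (a) and (b) are equivalent for truncated groups. No finiteness is required: $\pi_0G$ may be the Grigorchuk group, and the groups $\pi_iG$ for $i\ge2$ are unrestricted. For $\E=K(n+1)$ and $BG$ an $H$-space, (a) is equivalent to the conjunction of (b) and (c). Since loop spaces are $H$-spaces, we get a classification that applies to all spaces.

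\begin{cor}\label{hereditary}
Let $A$ be a pointed connected space. The functor $L_{K(n+1)}K$ preserves $\Omega^rA$-indexed colimits of $\Lnf$-local $\infty$-categories for all $r\ge0$ if and only if $A$ is $p$-torsion and $\Omega A$ is virtually $K(n+1)$-acyclic.
\end{cor}

For fixed points, finiteness does matter.

\begin{theorem}[Descent for Fixed Points, \S\ref{sec-fixed}]\label{D}
Let $G$ be a truncated torsion group. The map $\KE(\cC^{hG})\to\KE(\cC)^{hG}$ is an isomorphism for every $\Lnf$-local $\infty$-category $\cC$ with a $G$-action if and only if $\pi_0G$ and $\pi_1G$ are finite $p$-groups and the $p$-primary part of $\pi_iG$ is finite for $2\le i\le n+1$.
\end{theorem}

Several cases remain open. We say nothing about $n=0$, where our use of trace methods breaks down. We do not classify the groups satisfying (a) when $BG$ is neither truncated nor an $H$-space, although Example \ref{lie} rules out some of them. For $\E=T(n+1)$ and non-truncated $H$-spaces, our sufficient condition and our necessary condition differ by the gap between $T(n+1)$- and $K(n+1)$-acyclicity; see Remark \ref{height-one} for $n=1$.

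\subsection{Outline of the Proofs}

By purity, $\KE$ is the localized $\TC$ of a functorial connective model. The $\THH$ of a colimit over a space $B$ is a colimit over the free loop space of $B$, and the free loop space is corepresented by the circle. This gives Theorem \ref{B}. In a truncated torsion space, loops extend over finite cyclic groups, which leads to Theorem \ref{A}.

For a simply connected space $A$, Theorem \ref{B} turns descent into an acyclicity condition on a presheaf $Y(A)$ on $\cJ$, whose underlying space is $\Omega^2A$. This gives the positive part of Theorem \ref{C}. For the converse, we show that when $A$ is an $H$-space the condition passes to highly connected covers of its loop spaces, and from there to its telescopes. This reduces us to proving that descent fails for the spaces of the spectra $K(1),\dots,K(n+1)$. For $K(1),\dots,K(n)$ we construct a twist of $\Perf(E_n(\kappa))$ whose colimit has vanishing $\KE$. The twist is pulled back from a space with even cells, and this forces the colimit of its $K$-theory to be non-zero.

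\section{Assembly from Circles}

In this section we fix notation, list the results that we use, and prove Theorem \ref{B}. From now on we drop the prefix from `$\infty$-category'.

\subsection{Recollections}

Let $\Catperf$ be the category of small idempotent complete stable categories. Its full subcategory $\Cat_{\Lnf}$ of $\Lnf$-local categories is closed under limits and colimits. As in \cite{BCSY}, we take $T(0)=\Sph[1/p]$. Colimits and tensor products of $\E$-local spectra are formed in $\Sp_\E$. We write $X[B]$ for the constant colimit of $X$ over a space $B$. The Lubin--Tate spectrum of height $h$ over an algebraically closed field $\kappa$ is $E_h(\kappa)$, and $E_n:=E_n(\Fbar)$.

\begin{enumerate}
\item[(R1)] The functor $\KE$ inverts $T(n)\oplus T(n+1)$-equivalences of ring spectra. For a connective ring spectrum $R$, the trace $K(R)\to\TC(R)$ is an $\E$-equivalence \cite[Purity Theorem and Corollary E]{LMMT}, \cite{CMNN}.

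\item[(R2)] The functor $\TC/p$ preserves colimits of connective cyclotomic spectra \cite[\S2]{CMM}. Hence so does $L_\E\TC$.

\item[(R3)] The category $\Cat_{M_n^f}$ of categories with $n$-monochromatic mapping spectra is $\infty$-semiadditive. The coreflection $M_n^f\colon\Cat_{\Lnf}\to\Cat_{M_n^f}$ preserves limits and colimits, and $\KE(M_n^f\cC)\simeq\KE(\cC)$ \cite[\S2]{BCSY}.

\item[(R4)] Every non-zero $T(h)$-local commutative ring spectrum $R$ maps to some $E_h(\kappa)$. If $h=n$, then $\KE(R)\ne0$. A map from a connective spectrum to the Picard spectrum of $T(n)$-local $E_n(\kappa)$-modules is null if and only if its $T(n)$-local Thom spectrum is non-zero. See \cite[Theorems D, E and F]{BSY}, \cite{Yuan} and \cite[Lemma 2.3]{LMMT}.

\item[(R5)] Let $h\ge1$. The space $K(M,j)$ is $T(h)$-acyclic if $j\ge h+2$, or if $j=h+1$ and $M$ is $p$-torsion \cite[Theorem E]{CSY}. There is a $c$ such that every $c$-connective $p$-torsion space with trivial $v_i$-periodic homotopy groups for $1\le i\le h$ is $L_h^f$-acyclic \cite{Bou01}, \cite[Proposition 2.11]{LMMT}.
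\end{enumerate}

Given a local system $\cC\colon A\to\Catperf$ and a space $B$ over $A$, we put $\cC_B:=\colim_B\cC$. Then $\Ind\cC_B\simeq\lim_B\Ind\cC$. For $b\in B$, the functor $i_b\colon\Ind\cC_b\to\Ind\cC_B$ is left adjoint to the evaluation $i_b^*$, and
\begin{equation}\label{paths}
i_{b'}^*i_b\simeq\colim_{\gamma\colon b\to b'}\gamma .
\end{equation}
Here a path also denotes its monodromy. The category $\cC_B$ is generated by the objects $i_bx$ with $x\in\cC_b$, and \eqref{paths} computes the mapping spectra between them.

\subsection{The Circle Formula}

We need a natural form of the character formula of Carmeli--Cnossen--Ramzi--Yanovski \cite[\S7]{CCRY}. For a loop $\gamma$ in $A$ based at $a$, let $\tr(\gamma)\in\Sp$ be the trace of its monodromy on $\Ind\cC_a$.

\begin{lem}\label{thh}
There is an isomorphism, natural in $B\in\Spc_{/A}$,
\[
\colim_{\gamma\in\Map(S^1,B)}\tr(\gamma)\iso\THH(\cC_B).
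\]
\end{lem}

\begin{proof}
The trace is a functor on pairs $(\cD,u)$, where $\cD\in\Catperf$ and $u$ is a colimit preserving endofunctor of $\Ind\cD$ \cite{HSS}. A morphism $(\cD,u)\to(\cD',u')$ is an exact functor $f$ together with a map $fu\to u'f$. The trace preserves colimits in $u$ and sends $(\cD,\id)$ to $\THH(\cD)$. By cyclic invariance, it inverts the tautological morphisms $(\cD,gf)\to(\cD',fg)$.

For a loop $\gamma$ in $B$ based at $b$, the colimit cone provides an isomorphism $i_b\gamma\simeq i_b$. This is a morphism $(\cC_b,\gamma)\to(\cC_B,\id)$, functorial in $\gamma$ and $B$, and it defines the map in the statement. We first take the colimit over the loops based at $b$. By \eqref{paths} we obtain the composite
\[
(\cC_b,i_b^*i_b)\too(\cC_B,i_bi_b^*)\too(\cC_B,\id),
\]
naturally in $b$. The trace inverts the first arrow. The second arrows assemble into a map $\colim_bi_bi_b^*\to\id$. After applying $i_{b'}^*$, its source is a colimit over the contractible space of paths ending at $b'$. Hence this map is an isomorphism.
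\end{proof}

\begin{thm}\label{circles}
For every local system $\cC\colon A\to\Catperf$, the functor
\[
\Phi_\cC\colon\Spc_{/A}\too\Sp_\E,\qquad B\longmapsto\KE(\cC_B),
\]
is left Kan extended from $\cJ_{/A}$.
\end{thm}

\begin{proof}
By Lemma \ref{thh},
\[
\THH(\cC_B)\simeq\colim_{\gamma\in\Map(S^1,A)}\tr(\gamma)[\Map_{/A}(\gamma,B)].
\]
Each functor $\Map_{/A}(\gamma,-)$ is corepresented by an object of $\cJ_{/A}$, so it is left Kan extended from $\cJ_{/A}$. The same then holds for $B\mapsto\THH(\cC_B)$. It also holds for this functor with values in cyclotomic spectra, whose colimits are computed on underlying spectra.

For $\cD\in\Catperf$, let $\cD^+$ be the category of compact objects in $\Fun^\times(\cD^{\mathrm{op}},\Sp)$. This is the free idempotent complete stable category on the additive category underlying $\cD$, so there is a natural counit $\cD^+\to\cD$. It is generated by the objects of $\cD$, and on their mapping spectra the counit is $\tau_{\ge0}\hom(x,y)\to\hom(x,y)$.

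We apply this construction pointwise to $\cC$. The functor $\cC_B^+\to\cC_B$ is the filtered colimit of the functors $\Perf(\End X)\to\Perf(\End\overline X)$, where $X$ is a finite sum of generators $i_bx$ and $\overline X$ is its image. By \eqref{paths}, the ring $\End X$ is connective, and the cofiber of $\End X\to\End\overline X$ is a colimit of bounded above spectra. This cofiber is $T(n)\oplus T(n+1)$-acyclic because $n\ge1$. So (R1) and (R2) give isomorphisms
\[
\KE(\cC_B)\xleftarrow{\ \sim\ }\KE(\cC_B^+)\iso L_\E\TC(\cC_B^+),
\]
natural in $B$. The cyclotomic spectra $\THH(\cC^+_B)$ are connective. We conclude by (R2) and the first paragraph, applied to $\cC^+$.
\end{proof}

It is convenient to restate this in terms of presheaves. Let $L\colon\Spc\to\PSh(\cJ)$ be the restricted Yoneda embedding. It preserves limits, and the underlying space of $LB$ is the free loop space of $B$. The restriction of $\Phi_\cC$ to $\cJ_{/A}$ extends uniquely to a colimit preserving functor
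\[
\widehat\Phi_\cC\colon\PSh(\cJ)_{/LA}\simeq\PSh(\cJ_{/A})\too\Sp_\E ,
\]
and Theorem \ref{circles} says that
\begin{equation}\label{hat}
\widehat\Phi_\cC(LB)\simeq\Phi_\cC(B).
\end{equation}
The formation of $\widehat\Phi_\cC$ is compatible with restricting $\cC$ along a map of spaces.

\section{Higher Induction}

We now prove Theorem \ref{A}, with $BG$ replaced by a space $A$ that need not be connected.

\subsection{Orbits}

\begin{lem}\label{torsion}
If $B$ is a truncated torsion space and $q\ge1$, then
\[
\colim_N\Map(B(\ZZ/N)^q,B)\iso\Map(B\ZZ^q,B),
\]
where the positive integers $N$ are ordered by divisibility.
\end{lem}

\begin{proof}
If $B$ is $1$-truncated, this holds because a homomorphism from $\ZZ^q$ to a torsion group has finite image. We continue by induction on the Postnikov tower. The obstruction to lifting through a stage, and the homotopy groups of the space of lifts, lie in cohomology groups with coefficients in a torsion module $M$ over some $(\ZZ/N_0)^q$. For such a module,
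\[
\colim_NH^*((\ZZ/N)^q;M)=H^*_{\mathrm{cts}}(\widehat\ZZ^q;M)\simeq H^*(\ZZ^q;M).\qedhere
\]
\end{proof}

\begin{thm}\label{ind-orbits}
Let $A$ be a truncated torsion space and let $\cC\colon A\to\Cat_{\Lnf}$. Then
\[
\colim_{BC\in\cO_{/A}}\Phi_\cC(BC)\iso\Phi_\cC(A).
\]
\end{thm}

\begin{proof}
Let $\cO'$ be the full subcategory of spaces on the $BC$ for all finite cyclic groups $C$. By Lemma \ref{torsion}, on truncated torsion spaces the functor $\Map(S^1,-)$ is a colimit of functors corepresented by objects of $\cO'$. Therefore $\colim_{\cO'_{/A}}L(BC)\simeq LA$, and \eqref{hat} gives $\colim_{\cO'_{/A}}\Phi_\cC\simeq\Phi_\cC(A)$.

By transitivity of Kan extensions, it remains to prove the theorem for $A\in\cO'$. Write $A=BP\times BC$, where $P$ is a $p$-group and $BC\in\cO$. Then $\cO_{/A}\simeq BP\times\cO_{/BC}$, and the second factor has a terminal object. The map in question is thus $\KE(\cC_{hC})_{hP}\to\KE((\cC_{hC})_{hP})$. It is an isomorphism by the case of Theorem \ref{source} proved in \cite{CMNN}.
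\end{proof}

\subsection{Fixed Points}

We pass from induction to restriction by a module argument of the kind familiar from Dress induction.

\begin{thm}\label{ind-fixed}
Let $A$ be a $\pi$-finite space, let $\cC\colon A\to\Cat_{\Lnf}$, and put $\Psi_\cC(B):=\KE(\lim_B\cC)$. Then
\[
\Psi_\cC(A)\iso\lim_{BC\in\cO_{/A}}\Psi_\cC(BC).
\]
\end{thm}

\begin{proof}
Extend $\Psi_\cC$ to presheaves on the category of $\pi$-finite spaces over $A$, by sending colimits to limits. Let $\cR$ be the sieve on $A$ generated by $\cO_{/A}$, and let $N(\cC)$ be the fiber of $\Psi_\cC(A)\to\Psi_\cC(\cR)$. We first show that $N(\cC)=0$.

Let $\mathbf 1$ be the constant local system on $\Perf(\Lnf\Sph)$. The lax monoidal structures of $\KE$ and of limits give maps
\[
\mu_\cD\colon\Psi_\cD(A)\otimes N(\cC)\too N(\cD\otimes\cC),
\]
natural in $\cD\colon A\to\Cat_{\Lnf}$. By unitality, $\mu_{\mathbf 1}$ has a section. By (R3), $\Psi_\cD(A)\simeq\Phi_\cD(A)$ naturally in $\cD$. Hence Theorem \ref{ind-orbits} gives
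\[
\colim_{f\in\cO_{/A}}\Psi_{f_!\mathbf 1}(A)\iso\Psi_{\mathbf 1}(A),
\]
and $\mu_{\mathbf 1}$ factors through $\colim_fN(f_!f^*\cC)$. Again by (R3), $N(f_!f^*\cC)\simeq N(f_*f^*\cC)$. For every presheaf $Z$ we have $\Psi_{f_*f^*\cC}(Z)\simeq\Psi_\cC(Z\times f)$, and $\cR\times f\simeq f$ because $f$ lies in $\cR$. Thus $N(f_*f^*\cC)=0$. So $\mu_{\mathbf 1}$ is null, and $N(\cC)=0$.

Put $\Psi'(B):=\lim_{\cO_{/B}}\Psi_\cC$ and extend it to presheaves in the same way. Its value on a presheaf depends only on the restriction to $\cO_{/A}$, so $\Psi'(A)\simeq\Psi'(\cR)$. It remains to show that $\Psi_\cC(\cR)\simeq\Psi'(\cR)$. Choose objects $B_\alpha\in\cO_{/A}$ that generate $\cR$. The \v Cech nerve presents $\cR$ as a colimit of fiber products $B_{\alpha_0}\times_A\dots\times_AB_{\alpha_k}$, so it suffices to know the theorem for these spaces.

If $A$ is $1$-truncated, we take the $B_\alpha\to A$ to be the covering maps in $\cO_{/A}$. The fiber products are then finite disjoint unions of objects of $\cO$, for which the theorem is clear. If $A$ is $m$-truncated with $m\ge2$, the fiber products are $(m-1)$-truncated, and we conclude by induction on $m$.
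\end{proof}

\section{Descent for Orbits}\label{sec-orbits}

In this section we prove Theorem \ref{C}. Two general facts about virtual acyclicity are deferred to Appendix \ref{app}.

\begin{defn}
A space $A$ is \emph{good} (resp.\ \emph{limit-good}) if $\KE\colon\Cat_{\Lnf}\to\Sp_\E$ preserves $A$-indexed colimits (resp.\ limits).
\end{defn}

Both classes are closed under retracts. They are also closed under extensions: if the base and the fibers of a map lie in the class, then so does the total space, because Kan extensions are computed fiberwise. Sets are good and finite sets are limit-good. By Theorem \ref{A}, truncated $p$-torsion spaces are good and $\pi$-finite $p$-spaces are limit-good.

For a commutative ring spectrum $R$ and a map $\beta\colon A\to B^2\GL_1R$, we denote by $\cC^\beta$ the associated local system of $R$-linear categories with fiber $\Perf(R)$. Suppose that $A$ is pointed and connected. By \eqref{paths}, $\colim_A\cC^\beta$ is then the category of perfect modules over a ring whose underlying spectrum is the Thom spectrum of $\Omega\beta$.

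\subsection{The First Two Homotopy Groups}

\begin{prop}\label{pi1}
If $A$ is connected and good, then $\pi_1A$ is $p$-torsion.
\end{prop}

\begin{proof}
Suppose not. Covering spaces of $A$ are good, so we may assume that $\pi_1A$ is cyclic and surjects onto $C_\ell$ for a prime $\ell\ne p$. A primitive $\ell$-th root of unity in $\pi_0E_n$ defines a rank one local system $\chi$ of $E_n$-modules on $BC_\ell$. Tensoring with $\chi$ induces a natural automorphism $\sigma$ of
\[
\Phi\colon\Spc_{/BC_\ell}\too\Sp_\E,\qquad\Phi(B)=\KE(\Perf(E_n)[B]).
\]

Every map $S^1\to BC_\ell$ lifts to a map $\gamma\colon S^1\to A$. Since $A$ is good,
\[
\Phi(S^1)\simeq\colim_A\KE(\gamma_!\Perf(E_n)).
\]
On the right, $\sigma$ is induced by multiplication with the class $A\to BC_\ell\xrightarrow{[\chi]}\Omega^\infty\KE(E_n)$. This class equals $1$, because $BC_\ell$ is $\E$-acyclic. So the functor $\Phi[(1-\sigma)^{-1}]$ vanishes on $\cJ_{/BC_\ell}$. By Theorem \ref{circles} it vanishes everywhere.

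However, $\Phi(BC_\ell)=\KE(E_n[C_\ell])$ is a sum of $\ell$ copies of $\KE(E_n)\ne0$, which $\sigma$ permutes cyclically. So $1-\sigma$ is invertible on a non-zero summand, a contradiction.
\end{proof}

\begin{prop}\label{pi2}
If $A$ is simply connected and is good or limit-good, then $\pi_2A$ is $p$-torsion.
\end{prop}

\begin{proof}
Suppose that $x\in\pi_2A$ has non-zero image in $M:=(\pi_2A)[1/p]$. The group ring $\Fbar[M]$ is perfect, hence reduced. Therefore
\[
R:=L_{K(n)}\big(E_n[M][(1-x)^{-1}]\big)
\]
is non-zero. Let $\beta$ be the composite $A\to K(M,2)\to B^2\GL_1R$. An object of $\lim_A\Ind\cC^\beta$ gives an $R$-module on which $x$ is homotopic to the identity. Such a module is zero, so both the limit and the colimit of $\cC^\beta$ vanish.

The local system $\KE(\cC^\beta)$ is pulled back from $K(M,2)$. It is constant, since $K(M,1)$ is $\E$-acyclic. Its limit and its colimit therefore contain $\KE(R)\neq0$ as a retract, a contradiction.
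\end{proof}

\subsection{A Criterion for Descent}

Regard $\cD\in\Cat_{\Lnf}$ as a local system on the point, so that $\widehat\Phi_\cD$ is defined on $\PSh(\cJ)$. Let $\cW$ be the class of maps of presheaves that are inverted by $\widehat\Phi_\cD$ for all such $\cD$. A presheaf $Z$ is \emph{acyclic} if $Z\to\pt$ lies in $\cW$.

\begin{lem}\label{W}
The class $\cW$ is homological in the sense of Definition \ref{homological}.
\end{lem}

\begin{proof}
Closure under colimits and retracts and the two-out-of-three property are clear. The functors $Z\mapsto\widehat\Phi_\cD(Z\times LS^1)$ and $\widehat\Phi_{\cD[S^1]}$ preserve colimits, and they agree on $\cJ$ by \eqref{hat}. So they are isomorphic. It follows that $\cW$ is closed under products with $LS^1$, and hence with any presheaf. Finally, $\widehat\Phi_\cD(Z)$ is the realization of the bar construction
\[
[k]\longmapsto\KE(\cD[S^1])[Z(S^1)\times\Map(S^1,S^1)^k].
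\]
Thus $\cW$ contains every map that is an $\E$-equivalence on underlying spaces.
\end{proof}

For a pointed space $A$, let $\underline A\to LA$ be the inclusion of the constant presheaf as the constant loops, and define the pointed presheaf
\[
Y(A):=\fib(\underline A\too LA).
\]
Its underlying space is $\Omega^2A$. The functor $Y$ preserves finite limits and filtered colimits.

\begin{prop}\label{criterion}
A simply connected pointed space $(A,a)$ is good if and only if $Y(A)$ is acyclic. In particular, it is good if $\Omega^2A$ is $\E$-acyclic.
\end{prop}

\begin{proof}
We have $\underline A=\colim_{b\in A}L\{b\}$. So the assembly map of a local system $\cC$ on $A$ is obtained by applying $\widehat\Phi_\cC$ to $\underline A\to LA$. This map of presheaves is the colimit of its pullbacks along the maps $LS^1\to LA$. Every map $S^1\to A$ factors through $a$. Hence each of these pullbacks is a projection $LS^1\times Y(A)\to LS^1$ lying over $L\{a\}$, where $\widehat\Phi_\cC$ agrees with $\widehat\Phi_{\cC_a}$. If $Y(A)$ is acyclic, these projections lie in $\cW$, and $A$ is good.

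Conversely, let $\cD\in\Cat_{\Lnf}$. The local system $a_!\cD$ has colimit $\cD$, and its value at $b$ is $\cD[\{a\}\times_A\{b\}]$. Since
\[
\colim_{b\in A}L(\{a\}\times_A\{b\})\simeq\pt\times_{LA}\underline A=Y(A),
\]
its assembly map is $\widehat\Phi_\cD(Y(A))\to\widehat\Phi_\cD(\pt)$.
\end{proof}

\begin{thm}\label{sufficient}
Let $A$ be a pointed connected space. If $\pi_1A$ and $\pi_2A$ are $p$-torsion and $\Omega A$ is virtually $\E$-acyclic, then $A$ is good.
\end{thm}

\begin{proof}
For every $k\ge3$, the space $A$ is a finite iterated extension of $\tau_{\le2}A$, of spaces $K(M,m)$ with $m\ge3$, and of $\tau_{\ge k}A$. We show that these are good when $k$ is large.

The first is truncated and $p$-torsion. The fiber of $K(M,m)\to K(M[1/p],m)$ is also truncated and $p$-torsion. The base is good by Proposition \ref{criterion}, since $K(M[1/p],m-2)$ is $\E$-acyclic. Finally, apply Proposition \ref{looping} to a highly connected cover of $\Omega A$, with the class of $\E$-equivalences of spaces. It shows that $\Omega^2\tau_{\ge k}A$ is $\E$-acyclic for large $k$. So $\tau_{\ge k}A$ is good by Proposition \ref{criterion}.
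\end{proof}

\subsection{Failure of Descent for Periodic Spaces}

The obstruction at heights $1,\dots,n$ comes from the following parity argument.

\begin{lem}\label{parity}
Let $B$ be a simply connected space whose $\ZZ_{(p)}$-homology is free and concentrated in even degrees. Let $A$ be pointed, connected and good, and let $\beta\colon A\to B^2\GL_1E_n(\kappa)$ be a map that factors through $B$. Then the Thom spectrum of $\Omega\beta$ is not $T(n)$-acyclic.
\end{lem}

\begin{proof}
By (R4), there is a map of commutative ring spectra $\KE(E_n(\kappa))\to E':=E_{n+1}(\kappa')$. The base change of $\KE(\cC^\beta)$ along it is a local system of free $E'$-modules of rank one. Its classifying map factors through a map $B\to\tau_{\ge2}B\GL_1E'$. The homotopy groups of this target are $p$-local and lie in odd degrees, so the map is null. Hence the colimit of the base change is $E'[A]\ne0$.

Since $A$ is good, we deduce that $\KE(\colim_A\cC^\beta)\ne0$. The Thom spectrum is an $E_n(\kappa)$-module, so it is $T(n+1)$-acyclic. By (R1) it cannot also be $T(n)$-acyclic.
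\end{proof}

\begin{example}\label{lie}
The spaces $BSU(k)$ for $k\ge2$ and $BSp(k)$ for $k\ge1$ are not good. Indeed, they have even cells, so the map $S^4\to B^2\GL_1E_n$ given by a unit in $\pi_2E_n$ extends from the bottom cell to the whole space. The resulting Thom spectrum is a ring in which this unit vanishes, so it is zero.
\end{example}

Let $\cP$ be the class of pointed spaces $B$ such that $\Omega^rY(B)$ is virtually acyclic for all $r\ge0$ (Definition \ref{virtual}). It contains the truncated spaces. By Lemma \ref{closure}, it is closed under fibers and filtered colimits. Let $\cL$ be the class of spectra $X$ such that $\Omega^\infty\Sigma^rX\in\cP$ for all $r\in\ZZ$. Then $\cL$ is a localizing subcategory of spectra that contains the bounded above spectra. If $X\in\cL$, then $\Omega^\infty\tau_{\ge k}X$ is good for large $k$, by Proposition \ref{criterion}.

\begin{prop}\label{no-morava}
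The spectrum $K(i)$ does not lie in $\cL$ for $1\le i\le n+1$.
\end{prop}

\begin{proof}
Suppose first that $K(n+1)\in\cL$. For large $k$, the space $A=\Omega^\infty\tau_{\ge k}K(n+1)$ is good, and $\Omega A$ is $\Lnf$-acyclic by (R5). Thus
\[
\KE(E_n)[A]\simeq\KE(E_n[\Omega A])\simeq\KE(E_n).
\]
Since $K(n+1)_*\KE(E_n)\ne0$, the space $A$ is $K(n+1)$-acyclic. This is impossible, because $A\to\Omega^\infty K(n+1)$ is essential.

Now suppose that $K(i)\in\cL$ with $1\le i\le n$. Put $X:=\Sigma^2BP\langle i\rangle$. We use two theorems of Wilson \cite{Wil73,Wil75}. The $\ZZ_{(p)}$-homology of $\Omega^\infty\Sigma^{m}BP$ is a polynomial ring on even generators when $m>0$ is even. The $H$-space $\Omega^\infty\Sigma^mBP\langle i\rangle$ is a retract of $\Omega^\infty\Sigma^mBP$ when $m<2(1+p+\dots+p^i)$. Both apply to $m=2$ and $m=4$.

\emph{Step 1: a spectrum in $\cL$ mapping to $X$.} Let $V$ be the dual of a generalized Moore spectrum $\Sph/(p^{a_0},\dots,v_{i-1}^{a_{i-1}})$, and let $q\colon V\to\Sph$ be dual to the unit. The elements $p,\dots,v_{i-1}$ act nilpotently on $X\otimes V$. So $X\otimes V$ lies in the thick subcategory generated by $k(i)=BP\langle i\rangle/(p,\dots,v_{i-1})$. The fiber of $k(i)\to K(i)$ is bounded above, so $X\otimes V\in\cL$. Fix $k$ so large that
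\[
A:=\Omega^\infty\Sigma^2X',\qquad X':=\tau_{\ge k}(X\otimes V),
\]
is good.

Let $z\in\pi_{2m}X$ be a power of $v_i$. We choose $m$ so large that $\Sigma^{2m}V$ is $k$-connective and $\Sigma^{2m}q$ desuspends to a map of spaces $W\to S^{2m}$. The map $zq\colon\Sigma^{2m}V\to X$ factors through $z\otimes V$, and hence through $X'$.

\emph{Step 2: a character of $X$.} Let $Q:=E_n[\Omega^\infty X]$, a commutative $E_n$-algebra which is even and free as a module. Write $\mathfrak m=(p,u_1,\dots,u_{n-1})$ and $I_i=(p,u_1,\dots,u_{i-1})$. The skeletal filtration of $D:=\pi_0Q/\mathfrak m$ has associated graded ring $H_*(\Omega^\infty X;\Fbar)$. This is a subring of a polynomial ring, so $D$ is reduced.

We claim that the Hurewicz image $\overline z\in\pi_{2m}Q$ of $z\colon S^{2m}\to\Omega^\infty X$ is non-zero modulo $I_i$. The composite of $z$ with $\Omega^\infty X\to\Omega^\infty\Sigma^2K(i)$ is essential, so the $K(i)$-Hurewicz image of $z$ is non-zero. Therefore, in a basis of the free module $BP_*(\Omega^\infty X)$, some coordinate of the $BP$-Hurewicz image is non-zero in $K(i)_*$. That coordinate is then non-zero in $BP\langle n\rangle_*/(p,\dots,v_{i-1})$, which embeds in $\pi_*E_n/I_i$. This proves the claim.

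Shift $\overline z$ to degree zero by a unit. Its image in $\pi_0Q/I_i$ has a non-zero leading form in the $\mathfrak m$-adic associated graded ring $D[u_i,\dots,u_{n-1}]$. Let $y\in\pi_0Q$ lift a non-zero coefficient of this form. Since $D$ is reduced, $L_{K(n)}Q[y^{-1}]\ne0$. By (R4) this ring maps to some $R=E_n(\kappa)$. The images of $p,u_1,\dots,u_{n-1}$ form a regular system of parameters of $\pi_0R$, and $y$ maps to a unit. So the leading form stays non-zero, and the image of $\overline z$ in $\pi_{2m}R$ is non-zero modulo $I_i$. Let $\chi\colon X\to\gl_1R$ be adjoint to $Q\to R$.

\emph{Step 3: the contradiction.} The map $\chi zq$ is adjoint to $W\to S^{2m}\to\GL_1R\subset\Omega^\infty R$. After subtracting $1$, the latter represents the image of $\overline z$ in
\[
\widetilde R^0(W)=\big(\pi_*R/(p^{a_0},\dots,v_{i-1}^{a_{i-1}})\big)_{2m}.
\]
This class is non-zero by Step 2. Hence $\chi|_{X'}$ is not null. By (R4), the Thom spectrum of $\Omega^\infty\Sigma X'\to B\GL_1R$ is $T(n)$-acyclic. But this map is the looping of
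\[
A\too\Omega^\infty\Sigma^4BP\langle i\rangle\xrightarrow{\ \Omega^\infty\Sigma^2\chi\ }B^2\GL_1R,
\]
which contradicts Lemma \ref{parity}.
\end{proof}

\subsection{The Converse for \texorpdfstring{$H$}{H}-Spaces}

\begin{thm}\label{necessary}
If $A$ is a good connected $H$-space, then $\Omega^rA$ is virtually $K(n+1)$-acyclic for all $r\ge0$.
\end{thm}

\begin{proof}
By Propositions \ref{pi1} and \ref{pi2}, the latter applied to the universal cover, the fiber of $\tau_{\ge3}A\to A$ is truncated and $p$-torsion. So $\tau_{\ge3}A$ is good. It is a connected $H$-space, hence a retract of a loop space. Thus $Y(\tau_{\ge3}A)$ is connected, acyclic, and a retract of a loop object. Proposition \ref{looping} shows that $A\in\cP$.

By the closure properties of $\cP$, the spaces $\Map_*(V,A)$ lie in $\cP$ for all finite pointed $V$. Hence the telescopic spectra $\Tel_i(A)$ of \S\ref{app-periodic} lie in $\cL$. A localizing subcategory of spectra is an ideal, so $K(i)\otimes\Tel_i(A)\in\cL$. This spectrum is a sum of shifts of $K(i)$. By Proposition \ref{no-morava} it vanishes for $1\le i\le n+1$. We conclude by Proposition \ref{periodic}.
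\end{proof}

Theorem \ref{C} is the combination of Propositions \ref{pi1} and \ref{pi2} with Theorems \ref{sufficient} and \ref{necessary}.

\begin{proof}[Proof of Corollary \ref{hereditary}]
Suppose that every $\Omega^rA$ is good. Their components are retracts, so they are good, and $A$ is $p$-torsion by Proposition \ref{pi1}. Theorem \ref{necessary}, applied to the identity component of $\Omega A$, gives the second condition. Conversely, if $\Omega A$ is virtually $K(n+1)$-acyclic, then so is $\Omega^rA$ for all $r\ge1$, by Proposition \ref{looping}. If $A$ is also $p$-torsion, Theorem \ref{sufficient} applies to every component of every $\Omega^rA$.
\end{proof}

\begin{rem}\label{height-one}
Let $n=1$ and $\E=T(2)$. Devalapurkar--Hahn--Lee--Yuan \cite{DHLY} report that the unit map $L_{T(2)}\Sph\to\KE(L_{K(1)}\Sph)$ is descendable. Granting this, (c) is necessary in Theorem \ref{C} when $A=BG$ is an $H$-space. Indeed, $\Tel_1(A)$ is $K(1)$-acyclic, so it vanishes by the telescope conjecture at height one. The first paragraph of the proof of Proposition \ref{no-morava} shows that $\Omega^\infty\tau_{\ge k}\Tel_2(A)$ is $\KE(L_{K(1)}\Sph)$-acyclic, hence $T(2)$-acyclic. The Bousfield--Kuhn splitting then gives $\Tel_2(A)=0$. Finally, (R5), applied to the fiber of $\tau_{\ge k}G\to(\tau_{\ge k}G)[1/p]$, gives (c). We do not use this remark elsewhere.
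\end{rem}

\section{Descent for Fixed Points}\label{sec-fixed}

In this section we prove Theorem \ref{D}. For the connected truncated torsion space $A=BG$, the condition says that $\pi_1A$ and $\pi_2A$ are finite $p$-groups and that $\pi_mA$ has finite $p$-primary part for $m\le n+2$.

\subsection{Sufficiency}

A space satisfying the condition is a finite iterated extension of $\pi$-finite $p$-spaces and of spaces $B=K(M,m)$ of two kinds. Either $m\ge3$ and $M$ is torsion prime to $p$, or $m\ge n+3$ and $M$ is $p$-torsion. In both cases $\Omega B$ is $\E$-acyclic and $\Omega^2B$ is $T(n)$-acyclic, using (R5).

It follows that $X[\Omega B]\simeq X$ for every $X\in\Sp_\E$. By \eqref{paths}, the same holds for every $X\in\Cat_{M_n^f}$. By adjunction, $X\simeq X^{\Omega B}$ in both categories. The cobar construction now shows that, in both, the limit of a local system on $B$ is its value at the base point. By (R3), $B$ is limit-good. Hence so is $A$.\qed

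\subsection{Necessity}

We call a local system of $\E$-local spectra \emph{realizable} if it has the form $\KE(\cC)$ for a local system $\cC$ in $\Cat_{\Lnf}$.

\begin{lem}\label{realizable}
Let $A$ be a connected space.
\begin{enumerate}
\item If $u\colon\cC\to\cD$ is a map of local systems in $\Cat_{\Lnf}$ on $A$, then the cofiber of $\KE(u)$ is realizable.
\item If $A$ is limit-good, then $\lim_A$ commutes with sequential colimits of realizable local systems.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we use the standard cone construction. Let $\cD'$ be the category of triples $(x,d,ux\to d)$ with $x\in\Ind(\cC)^{\omega_1}$ and $d\in\cD$. Additivity and the Eilenberg swindle give $\KE(\cD')\simeq\KE(\cD)$. The functor $c\mapsto(c,uc,\id)$ embeds $\cC$ fully faithfully in $\cD'$. The quotient $\cD'/\cC$ is $\Lnf$-local and functorial in $u$, and it realizes the cofiber.

For (2), a coproduct in $\Catperf$ consists of the finitely supported objects of the product. So coproducts commute with limits over a connected space. They are also preserved by $\KE$. Thus $\lim_A$ commutes with sums of realizable local systems. A sequential colimit is the cofiber of a map between such sums.
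\end{proof}

Let $A$ be a connected truncated torsion space which is limit-good.

\emph{Step 1: $\pi_1A$ is finite.} Suppose not, and let $f\colon\widetilde A\to A$ be the universal cover. For any $\cC$, the support of an object of $\lim_Af_!f^*\cC$ is a finite translation invariant subset of $\pi_1A$. So this limit is zero. Let $M_0$ be constant on $\KE(E_n)$, and let $M_{j+1}$ be the cofiber of $f_!f^*M_j\to M_j$. By Lemma \ref{realizable}(1), each $M_j$ is realizable. Hence $\lim_Af_!f^*M_j=0$, and $\lim_AM_j\simeq\lim_AM_{j+1}$.

The maps $M_j\to M_{j+1}$ are null at each point of $A$, so $\colim_jM_j=0$. Lemma \ref{realizable}(2) now gives $\KE(E_n)^A=0$, which is false. In particular, all connected covering spaces of $A$ are limit-good.

\emph{Step 2: $\pi_1A$ and $\pi_2A$ are $p$-torsion.} For $\pi_2$, apply Proposition \ref{pi2} to $\widetilde A$. For $\pi_1$, after passing to a cover we must exclude $\pi_1A=C_\ell$ for a prime $\ell\ne p$. Let $\chi$ be as in Proposition \ref{pi1}, with monodromy $\zeta$. The classes $[\chi]$ and $1$ agree in $\pi_0(\KE(E_n)^A)$, so they agree in $\pi_0\KE(\Fun(A,\Perf E_n))$.

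Restrict them along a generator $S^1\to A$. An object of $\Fun(S^1,\Perf E_n)$ is an $E_n[t^{\pm1}]$-module whose homotopy is finitely generated over $\pi_*E_n$. The ring $\pi_0E_n$ is a complete regular local ring. Therefore localization at $(\mathfrak m,t-1)$ defines an exact functor $\Fun(S^1,\Perf E_n)\to\Perf E_n$. It sends the unit to $E_n$. It sends $\chi$ to zero, since $\zeta\not\equiv1$ modulo $\mathfrak m$. We get $1=0$ in $\pi_0\KE(E_n)$, a contradiction.

\emph{Step 3: the higher groups.} The simply connected torsion space $\widetilde A$ is the product of a $p$-torsion space and a space with no $p$-torsion. The first factor is a retract, so it is limit-good. If its lowest homotopy group is finite, then its next connected cover is limit-good as well. By induction it therefore suffices to prove the following claim.

\begin{lem}
Let $2\le m\le n+2$. If $A$ is an $m$-connective, truncated, $p$-torsion and limit-good space, then $\pi_mA$ is finite.
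\end{lem}

\begin{proof}
An infinite abelian $p$-torsion group surjects onto $\ZZ/p^\infty$ or onto $\bigoplus_{\mathbb N}\ZZ/p$. So if $\pi_mA$ is infinite, it has a sequence of quotients $Q_0\to Q_1\to\cdots$ with colimit zero, each isomorphic to one of these two groups. Let $f_j\colon A_j\to A$ be the fiber of $A\to K(Q_j,m)$, and put $q:=m-1$. The fiber of $f_j$ is $B_j=K(Q_j,q)$, on which $\Omega A$ acts by translation.

Since $B_j$ is good, the local system $M_j:=f_{j!}\KE(E_n)$ is realizable. The colimit of the $M_j$ is constant on $\KE(E_n)$. By Lemma \ref{realizable}(2), $\colim_j\lim_AM_j\simeq\KE(E_n)^A$. So for some $j$, the evaluation
\[
\lim_AM_j\too\KE(E_n)[B_j]
\]
is non-zero on $K(n+1)$-homology. The algebra $K(n+1)_*\Omega A$ acts on its image through the augmentation. By the K\"unneth formula, $H:=K(n+1)_*B_j$ contains an element $s\ne0$ on which $K(n+1)_*\Omega A$ acts through the augmentation.

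We now use the computation of Ravenel--Wilson \cite{RW}; see \cite[\S2]{HL} for all primes. Since $1\le q\le n+1$, the Hopf algebra $H$ is even and infinite dimensional. It is generated as an algebra by the images of maps $B(\ZZ/N)^q\to B_j$. These images do not change when we precompose with the projection from $B(\ZZ/N')^q$, for a multiple $N'$ of $N$.

The restriction of such a map to the torus $B\ZZ^q$ lifts to $\Omega A$, because the fiber $\Omega A_j$ of $\Omega A\to B_j$ is $q$-connective. By Lemma \ref{torsion}, applied to $\Omega A$ and to $B_j$, the map itself lifts after enlarging $N$. Therefore $K(n+1)_*\Omega A\to H$ is surjective, and $s$ spans a one-dimensional ideal of $H$. A Hopf algebra with such an ideal is finite dimensional \cite{Swe}, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{D}.

\appendix
\section{Virtual Acyclicity}\label{app}

Bousfield \cite{Bou97} showed that periodic homology equivalences of $H$-spaces remain equivalences after looping and passing to highly connected covers. This fails for general spaces \cite{LS}; see also \cite{BHS}. In \S\ref{app-loop} we prove the version that we need, for acyclic presheaves. In \S\ref{app-periodic} we recover virtual acyclicity from periodic homotopy.

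\subsection{Loop Objects}\label{app-loop}

Let $I$ be a category with one object up to isomorphism, so that a presheaf on $I$ has an underlying space. Connectivity refers to this space.

\begin{defn}\label{homological}
A class $\cW$ of maps in $\PSh(I)$ is \emph{homological} if it has the two-out-of-three property, is closed under colimits, retracts and products with arbitrary presheaves, and contains the maps that are $\E$-equivalences on underlying spaces. A presheaf $Z$ is \emph{acyclic} if $Z\to\pt$ lies in $\cW$.
\end{defn}

We use two examples: the $\E$-equivalences for $I=\pt$, and the class of Lemma \ref{W} for $I=\cJ$.

A pointed map $Z\to Z''$ with connected target and acyclic fiber $Z'$ lies in $\cW$. Indeed, it is the colimit of its pullbacks to the representable presheaf $y$. Every map $y\to Z''$ is null, so each pullback is a projection $y\times Z'\to y$. In particular, (R5) shows that $\tau_{\ge k+1}Z\to\tau_{\ge k}Z$ lies in $\cW$ for $k\ge n+4$.

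\begin{defn}\label{virtual}
A pointed presheaf $Z$ is \emph{virtually acyclic} if $\tau_{\ge k}Z$ is acyclic for some, or equivalently all, $k\ge n+4$.
\end{defn}

\begin{lem}\label{closure}
Virtually acyclic presheaves are closed under retracts and filtered colimits. If $Z'\to Z\to Z''$ is a fiber sequence and $Z'$ is virtually acyclic, then $Z$ is virtually acyclic if and only if $Z''$ is.
\end{lem}

\begin{proof}
The first claim is clear. The fiber of $\tau_{\ge k+1}Z\to\tau_{\ge k+1}Z''$ is $k$-connective, and it has the same $(k+1)$-connective cover as $Z'$. So it is acyclic for $k\ge n+4$, and the map lies in $\cW$.
\end{proof}

A \emph{$\Gamma$-functor} is an endofunctor of pointed spaces that preserves the point and sifted colimits. It is left Kan extended from finite pointed sets, so it is the same thing as a $\Gamma$-space \cite{Seg}. We use four facts.

\begin{enumerate}
\item[(G1)] If $T'\to T$ is a map of $\Gamma$-functors and $T$ has connected values, then its fiber is a $\Gamma$-functor. This holds because pullbacks over a connected base commute with sifted colimits.
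\item[(G2)] A $\Gamma$-functor with $a$-connective values sends $j$-connective spaces to $(a+j)$-connective spaces. To see this, use a simplicial model which is trivial below degree $j$.
\item[(G3)] If a $\Gamma$-functor $T$ sends wedges to products, then $T(X)\simeq\Omega T(\Sigma X)$ for connected $X$ \cite{Seg}.
\item[(G4)] If $T$ is a presheaf of $\Gamma$-functors and $Z$ is an acyclic pointed presheaf, then $T(Z)$ is acyclic. Indeed, the coend formula presents $T(Z)\to T(\pt)=\pt$ as a colimit of projections $Z^k\times W\to W$.
\end{enumerate}

Write $QX=\Omega^\infty\Sigma^\infty X$ and $D(X):=\fib(\Omega\Sigma X\to QX)$. The next proof uses the cross effect resolution of Johnson--McCarthy \cite{JM}.

\begin{lem}\label{doubling}
Let $Z$ be a $j$-connective acyclic pointed presheaf, with $j\ge1$. Then $D(Z)$ is a $2j$-connective loop object, both $D(Z)$ and $\Omega D(Z)$ are acyclic, and $\Omega^rQZ$ is virtually acyclic for all $r\ge0$.
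\end{lem}

\begin{proof}
Put $T(X):=\fib(\Sigma X\to Q\Sigma X)$, so that $D=\Omega T$. The map is surjective on $\pi_1$, so $T$ has connected values. By (G1), both $T$ and $D$ are $\Gamma$-functors. Hence $D(Z)$ is acyclic by (G4). By the Freudenthal theorem, $T(X)$ is $(2j+1)$-connective when $X$ is $j$-connective.

Let $\mathcal G_1$ be the category of $\Gamma$-functors with connected values. Let $\mathcal G_2$ be the category of functors of two variables that lie in $\mathcal G_1$ in each variable. Restriction to the diagonal $\mathcal G_2\to\mathcal G_1$ has the right adjoint
\[
\cross(S)(X,X')=\fib\big(S(X\vee X')\too S(X)\times S(X')\big).
\]
This fiber is connected because the map is surjective on $\pi_1$. The functor $\cross$ preserves sifted colimits, for the same reason as in (G1). Let $\bot$ be the resulting comonad on $\mathcal G_1$, and put $T':=|\bot^{\bullet+1}T|$. The augmented simplicial object splits after applying $\cross$, so $\cross(T')\simeq\cross(T)$. It follows that the $\Gamma$-functor $N:=\fib(T'\to T)$ sends wedges to products.

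By (G2), $U(X,X)$ is $(2j+1)$-connective for $U\in\mathcal G_2$ and $j$-connective $X$. So $T'(X)$ is $(2j+1)$-connective and $N(X)$ is $2j$-connective. By (G3), $N(X)\simeq\Omega^mN(\Sigma^mX)$ is $(2j+m)$-connective for every $m$, and hence contractible. Thus $T'(Z)\simeq T(Z)$. All terms of the resolution are $3$-connective at $Z$, so
\[
\Omega D(Z)\simeq|\Omega^2(\bot^{\bullet+1}T)(Z)|.
\]
Each term has the form $\Omega^2U(Z,Z)$ with $U\in\mathcal G_2$. By (G2), $U(X,Z)$ is simply connected for every pointed space $X$. So $\Omega^2U(-,Z)$ is a presheaf of $\Gamma$-functors by (G1). By (G4) each term is acyclic, and hence so is $\Omega D(Z)$.

For the last claim, put $m=r+n+4$ and consider the fiber sequence
\[
\Omega^{\infty+r}(\tau_{\ge m}\Sph\otimes Z)\too\Omega^rQZ\too\Omega^{\infty+r}(\tau_{<m}\Sph\otimes Z).
\]
The fiber is $(n+4)$-connective, and it is acyclic by (G4). The underlying space of the base is a finite extension of infinite loop spaces of $\ZZ$-modules. So the base is virtually acyclic by (R5). Now apply Lemma \ref{closure}.
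\end{proof}

\begin{prop}\label{looping}
Let $Z$ be a connected acyclic pointed presheaf which is a retract of a loop object. Then $\Omega^rZ$ is virtually acyclic for all $r\ge0$.
\end{prop}

\begin{proof}
The hypothesis makes $Z$ a retract of $\Omega\Sigma Z$. Consider the fiber sequence
\[
\Omega^rD(Z)\too\Omega^{r+1}\Sigma Z\too\Omega^rQZ.
\]
By Lemmas \ref{closure} and \ref{doubling}, if $\Omega^rD(Z)$ is virtually acyclic, then so is $\Omega^rZ$.

The presheaf $D(Z)$ satisfies the hypotheses of the proposition and has twice the connectivity of $Z$. After iterating we reach an acyclic $(n+4)$-connective presheaf, which is virtually acyclic by definition. This proves the case $r=0$. The presheaf $\Omega D(Z)$ also satisfies the hypotheses. So the case $r-1$, applied to $\Omega D(Z)$, implies the case $r$.
\end{proof}

\subsection{Periodic Homotopy}\label{app-periodic}

Put $h=n+1$. By the periodicity theorem \cite{HS}, we can choose highly connected finite pointed complexes $V_0=S^m,V_1,\dots,V_{h+1}$ such that $V_{i+1}$ is the cofiber of a $v_i$-self map $\Sigma^{d_i}V_i\to V_i$, where $v_0=p$. For a pointed space $A$ and $1\le i\le h$, let $\Tel_i(A)$ be the $d_i$-periodic spectrum with
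\[
\Omega^\infty\Tel_i(A)=\colim_j\Omega^{jd_i}\Map_*(V_i,A).
\]
Its homotopy groups are $p$-torsion.

Kuhn \cite[\S2]{Kuhn} proves the following lemma when $X$ is also $T(i)$-acyclic for $1\le i<h$. We use the analysis of $\gl_1$ by Ando--Hopkins--Rezk \cite[\S4]{AHR} to avoid that assumption.

\begin{lem}\label{spectra}
If a spectrum $X$ has $p$-torsion homotopy groups and $K(i)_*X=0$ for $1\le i\le h$, then $\Omega^\infty X$ is virtually $K(h)$-acyclic.
\end{lem}

\begin{proof}
Take $c\ge n+4$ as in (R5) and replace $X$ by $\tau_{\ge c}X$, which is $L_h$-acyclic. Put $R:=L_{K(h)}\Sph[\Omega^\infty X]$ and $U:=\tau_{\ge1}\gl_1R$. Let $F$ be the fiber of $U\to L_h^fU$.

By (R5), the space $\Omega^\infty\tau_{\ge c}F$ is $L_h^f$-acyclic. So its pointed mapping spaces to $\Omega^\infty L_h^fU$ and to $\Omega^\infty U$ are contractible, the latter being a component of $\Omega^\infty R$. Its map to $\Omega^\infty F$ is therefore null, and $\tau_{\ge c}F=0$.

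The Bousfield--Kuhn functor gives $L_{T(i)}U\simeq L_{T(i)}R$ for $i\ge1$. Hence the monochromatic layer $M_i^fU\simeq M_i^fR$ is an $R$-module, and so it is $L_h$-local. The spectrum $U$ is a finite extension of $F$, of these layers for $1\le i\le h$, and of $U[1/p]$. Every map from $X$ to one of these is null. Thus the tautological map $X\to U$ is null. This means that the identity of $R$ factors through the augmentation, so $\Omega^\infty X$ is $K(h)$-acyclic.
\end{proof}

\begin{prop}\label{periodic}
If $K(i)_*\Tel_i(A)=0$ for $1\le i\le h$, then $\Omega^rA$ is virtually $K(h)$-acyclic for all $r\ge0$.
\end{prop}

\begin{proof}
Let $\cP_0$ be the class of pointed spaces that satisfy the conclusion. By Lemma \ref{closure}, it is closed under loops, extensions and filtered colimits, and it contains $B$ whenever it contains $\Omega B$. Put $A_i:=\Map_*(V_i,A)$. We show by descending induction that $A_i\in\cP_0$.

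The space $A_{h+1}$ has trivial $v_i$-periodic homotopy groups for $i\le h$, and its higher homotopy groups are $p$-torsion. So it lies in $\cP_0$ by (R5). For $i\le h$, the fiber of $A_i\to\colim_j\Omega^{jd_i}A_i$ is a sequential colimit of finite extensions of iterated loop spaces of $A_{i+1}$. So it lies in $\cP_0$. For $i\ge1$, the base lies in $\cP_0$ by Lemma \ref{spectra}. For $i=0$ it does so because its homotopy groups are uniquely $p$-divisible. We conclude that $\Omega^mA=A_0\in\cP_0$, and hence that $A\in\cP_0$.
\end{proof}

\end{document}
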